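\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\cal C}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\KK}{{\cal K}}
\newcommand{\OO}{{\cal O}}
\newcommand{\XX}{{\cal X}}
\newcommand{\PPPP}{{\mathfrak P}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of mixing for 2D Navier--Stokes equations with space-time localised noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
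We give a short proof of Shirikyan's theorem on exponential mixing for the 2D Navier--Stokes system driven by a bounded noise localised in space and time. By unique continuation and compactness, a finite list of controls is enough to contract all small perturbations of the initial state. We cut the range of the noise into small cubes and translate each cube by a multiple of one of these controls. This gives a Doeblin--Fortet inequality, from which mixing follows in a few lines. The proof needs no feedback law, observability inequality, nonlinear transformation of measures, or coupled process. It also shows that the densities of the noise need not be smooth.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}
Let $D\subset\R^2$ be a bounded connected open set with $C^2$ boundary. This paper concerns the long-time behaviour of the problem
\begin{equation}\label{NS}
\dot u+\langle u,\nabla\rangle u-\nu\Delta u+\nabla p=f(t,x),\qquad \diver u=0,\qquad u\bigr|_{\p D}=0,
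\end{equation}
where $\nu>0$ and $f=h+\eta$. The force~$h$ is deterministic and $1$-periodic in time. The noise~$\eta$ is bounded, its restrictions to the intervals $[k-1,k]$ are independent and identically distributed, and on each interval it acts only in a small space-time region. The main result of Shirikyan's paper~\cite{Shi15} (Theorem~2.1 there) reads informally as follows; see Section~\ref{s2.1} for the precise statement.

\begin{mt}
Suppose that sufficiently many modes of the noise are active, and that the system can be steered arbitrarily close to some point by controls lying in the support of the noise. Then the Markov chain $u(k)$, $k\ge0$, has exactly one stationary measure, and the law of~$u(k)$ converges to it exponentially fast.
\end{mt}

The proof in~\cite{Shi15} has three layers. First, a truncated observability inequality and a minimisation problem produce a stabilising control that depends smoothly on the noise. Second, this control is viewed as a nonlinear transformation of the noise, and its effect on the law is estimated in total variation. Third, optimal transport gives a measurable coupling, which is analysed with the help of stopping times. This scheme was put in abstract form in~\cite{Shi21} and adapted to hyperbolic and dispersive equations; see, e.g., \cite{LWXZZ,CXZZ}. Kuksin, Nersesyan, and Shirikyan~\cite{KNS} showed that approximate controllability of the linearised equation can take the place of observability, and Kuksin and Zhang~\cite{KZ} gave a shorter argument for non-degenerate noise. These two papers build the control from a regularised right inverse, and they keep the transformation of measures and the coupling. For Gaussian noise, Lian, Liu, and Lu~\cite{LLL} and Liu and Lu~\cite{LL} compensate a compact operator by means of a dense range. In~\cite{LL}, this is done on the sets of a finite cover; the local controls are then glued into a smooth shift, to which a change of variables and a coupling are applied.

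The point of the present paper is that \emph{the local controls do not have to be glued together}. On a small cube in the space of the noise, one constant control does the job, and a translation preserves the Lebesgue measure. A translation of size~$\e$ moves only a fraction~$O(\e)$ of the cube outside it, and an error of this order is exactly what a Doeblin--Fortet inequality permits. The first layer thus reduces to a covering argument (Lemma~\ref{l3.2}), the second to the volume of a box (Section~\ref{s4.2}), and the third to a contraction estimate for one seminorm (Proposition~\ref{p2.2}). As a by-product, the $C^1$ densities of~\cite{Shi15} can be replaced by arbitrary integrable ones.

Several ingredients are borrowed. The use of approximate linearised controllability comes from~\cite{HM06,KNS,KZ}, and Lemma~\ref{l3.2} is a variant of the covering step in the core compensation result of~\cite[Section~3]{LL}. Inequalities of the type~\eqref{DF} go back to Doeblin and Fortet~\cite{DF}. Proposition~\ref{p2.2} is a compact-space version, written for functions, of an argument of Hairer and Mattingly~\cite{HM08}. The reduction to a compact set and the use of the controllability hypothesis are as in~\cite{Shi15}. What we have not found in the literature is the cube-by-cube argument of Section~\ref{s4.2}.

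The localisation of the noise enters only through a unique continuation property of the type established by Fabre and Lebeau~\cite{FL,Fab}. In our setting, it is an immediate consequence of the observability inequality of~\cite{FGIP}, which~\cite{Shi15} takes as known. We prove it nevertheless, so that the only facts about the equation used without proof are the classical properties (P1)--(P4) below. The stabilisation theorem of~\cite{Shi15} (Theorem~A there) is neither used nor reproved.

\smallskip
Section~\ref{s2} contains the statement of the theorem and a general criterion for mixing. The finite list of controls is constructed in Section~\ref{s3}, and the proof is completed in Section~\ref{s4}. The appendix deals with unique continuation.

\subsection*{Notation}
We set $D_1=[0,1]\times D$ and $E=L^2(D_1,\R^2)$. The space~$H$ consists of the divergence-free fields in $L^2(D,\R^2)$ with zero normal component on~$\p D$; its norm is~$\|\cdot\|$, and $B_H(R)$ is its closed ball of radius~$R$ centred at zero. The norm in $H\times E$ is the sum of the two norms. We put $V=H\cap H_0^1$ and $\XX=\{u\in L^2(0,1;V):\dot u\in L^2(0,1;V^*)\}$.

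For a real function~$F$ on a metric space, $\Lip F$ is its best Lipschitz constant, $\osc F=\sup F-\inf F$, and $(F,\mu)$ is its integral against a measure~$\mu$. The dual-Lipschitz distance $\|\mu_1-\mu_2\|_L^*$ is the supremum of $|(F,\mu_1)-(F,\mu_2)|$ over all~$F$ with $\sup|F|+\Lip F\le1$.

\section{Main result and scheme of its proof}
\label{s2}
\subsection{Exponential mixing}
\label{s2.1}
For $u_0\in H$ and $f\in E$, problem~\eqref{NS} has a unique solution $u\in\XX$ with $u(0)=u_0$. We write $S(u_0,f)=u(1)$. Given $h\in H^1(D_1,\R^2)$ and i.i.d.\ random variables $\eta_k\in E$, consider the Markov chain
\begin{equation}\label{chain}
u_k=S(u_{k-1},h+\eta_k),\qquad k\ge1.
\end{equation}
It describes the solution of~\eqref{NS} at integer times when the force on $(k-1,k)$ is the time shift of $h+\eta_k$. Let $P_k(u,\cdot)$ be its transition function, and let $\PPPP_kF(u)=(F,P_k(u,\cdot))$.

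Fix an open set $Q\subset D_1$, a non-zero function $\chi\in C_0^\infty(Q)$, and an orthonormal basis $\{\varphi_j\}$ of $L^2(Q,\R^2)$ consisting of $H^1$ functions. Put $\psi_j=\chi\varphi_j$, extended by zero to~$D_1$. Dependence of constants on $D$ and $\{\psi_j\}$ will not be indicated. We impose two hypotheses.

\begin{description}
\item[(H1) Structure of the noise.]
We have $\eta_k=\sum_{j\ge1}b_j\xi_{jk}\psi_j$, where $b_j\ge0$,
$$
B:=\sum_{j\ge1}b_j\|\psi_j\|_{H^1}<\infty,
$$
and the $\xi_{jk}$ are independent random variables in $[-1,1]$. The law of~$\xi_{jk}$ has a density $\rho_j\in L^1(-1,1)$.

\item[(H2) Approximate controllability.]
Let $\KK\subset E$ be the support of the law of~$\eta_k$. There is a point $\hat u\in H$ with the following property. For all $R,\e>0$ there exists $l\ge1$ such that every $u_0\in B_H(R)$ admits $\zeta_1,\dots,\zeta_l\in\KK$ for which the trajectory~\eqref{chain} with $\eta_k=\zeta_k$ satisfies $\|u_l-\hat u\|\le\e$.
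\end{description}

\begin{theorem}\label{t2.1}
There is an integer $N\ge1$, depending only on $\|h\|_{H^1(D_1)}$, $B$, and~$\nu$, such that the following holds. If {\rm(H1)} and {\rm(H2)} are satisfied and
\begin{equation}\label{nondeg}
b_j\ne0\quad\mbox{for }1\le j\le N,
\end{equation}
then the chain~\eqref{chain} has a unique stationary probability measure~$\mu$ on~$H$. Moreover, there are $C,\gamma>0$ such that
\begin{equation}\label{mix}
|\PPPP_kF(u)-(F,\mu)|\le C(1+\|u\|)e^{-\gamma k}
\end{equation}
for all $u\in H$, $k\ge0$, and $F:H\to\R$ with $\Lip F\le1$. In particular, the right-hand side of~\eqref{mix} bounds $\|P_k(u,\cdot)-\mu\|_L^*$.
\end{theorem}

This contains Theorem~2.1 of~\cite{Shi15}, where the $\rho_j$ are also required to be of class~$C^1$.

We shall use the following classical properties; see \cite[Chapter~III]{Te} and \cite[Chapter~1]{VF}.

\begin{description}
\item[(P1)]
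There is $\varkappa=\varkappa(\nu)\in(0,1)$ such that $\|S(u_0,f)\|\le\varkappa\|u_0\|+\|f\|_E$. The map~$S$ takes bounded sets to bounded subsets of~$V$, hence to relatively compact subsets of~$H$.

\item[(P2)]
The map $S:H\times E\to H$ is continuously Fr\'echet differentiable. If $u$ is the solution with data $z=(u_0,f)$, then $DS(z)(v,\zeta)=w(1)$, where $w\in\XX$ solves
\begin{equation}\label{lin}
\dot w+\langle u,\nabla\rangle w+\langle w,\nabla\rangle u-\nu\Delta w+\nabla p=\zeta,\qquad w(0)=v.
\end{equation}

\item[(P3)]
The equation adjoint to~\eqref{lin},
\begin{equation}\label{adj}
\dot g+\nu\Delta g+\sum_{i=1}^2u^i(\p_ig+\nabla g^i)+\nabla\pi=0,\qquad\diver g=0,
\end{equation}
with the Dirichlet boundary condition, is uniquely solvable backward in time (in the class~$\XX$) from any datum in~$H$ at any instant. Here $u^i,g^i$ are the components of $u,g$.

\item[(P4)]
If $f\in H^1(D_1)$ and $I$ is an interval with $\bar I\subset(0,1)$, then $u\in L^\infty(I,H^2)$, and any solution $g\in\XX$ of~\eqref{adj} belongs to $L^2(I,H^2)$.
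\end{description}

The first inclusion in~(P4) is given by Theorems~3.5 and~3.6 in \cite[Chapter~III]{Te}, applied from an instant at which $u(t)\in H^2\cap V$. It shows that $u$ is bounded away from $t=0$. Thus \eqref{adj} is there a backward Stokes system with an $L^2$ right-hand side, which gives the second inclusion.

\subsection{A criterion for mixing}
\label{s2.2}
\begin{proposition}\label{p2.2}
Consider a Markov chain in a compact metric space~$X$ with the following two properties.
\begin{description}
\item[Doeblin--Fortet inequality.]
There is $C_0>0$ such that, for all Lipschitz functions $F:X\to\R$,
\begin{equation}\label{DF}
\Lip(\PPPP_1F)\le\tfrac12\Lip F+C_0\osc F.
\end{equation}
\item[Accessibility.]
For any $\e>0$ there are $l\ge1$, $\beta>0$, and a Borel set $\Gamma\subset X$ of diameter at most~$\e$ such that $P_l(u,\Gamma)\ge\beta$ for all $u\in X$.
\end{description}
Then there are $C,\gamma>0$ such that $\osc(\PPPP_kF)\le Ce^{-\gamma k}\Lip F$ for all $k\ge0$ and all Lipschitz functions~$F$.
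\end{proposition}

\begin{proof}
Put $[F]=\max\{\osc F,(4C_0)^{-1}\Lip F\}$, and suppose that $[F]\le1$. Then $\osc(\PPPP_1F)\le1$, and \eqref{DF} gives $\Lip(\PPPP_1F)\le3C_0$. By induction, $[\PPPP_kF]\le1$ and $\Lip(\PPPP_kF)\le3C_0$ for all $k\ge1$.

Take $l,\beta,\Gamma$ corresponding to $\e=(8C_0)^{-1}$. The oscillation of~$F$ on~$\Gamma$ is at most~$\frac12$, and
$$
\beta\inf_\Gamma F+(1-\beta)\inf_XF\le\PPPP_lF\le\beta\sup_\Gamma F+(1-\beta)\sup_XF.
$$
Hence $\osc(\PPPP_lF)\le1-\beta/2$. By homogeneity, $[\PPPP_lF]\le q[F]$ for every Lipschitz~$F$, where $q=\max\{\frac34,1-\frac\beta2\}<1$. It follows that $\osc(\PPPP_kF)\le q^{\lfloor k/l\rfloor}[F]$. Finally, $[F]\le C\Lip F$ because $X$ is bounded.
\end{proof}

We shall apply this criterion on a compact invariant set $X\subset H$. Accessibility follows directly from~(H2), so the task is to prove~\eqref{DF}.

\section{Control problem}
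\label{s3}
Let $\EE$ be the space of finite linear combinations of the~$\psi_j$. We write $D_uS$ and $D_fS$ for the two partial derivatives of~$S$.

\subsection{Approximate compensation}
\begin{lemma}\label{l3.1}
Let $z=(u_0,f)\in H\times H^1(D_1)$. Then the operator $D_uS(z)$ is compact, and its range lies in the closure of $D_fS(z)\EE$.
\end{lemma}

\begin{proof}
As $\e\to0$, the maps $v\mapsto\e^{-1}(S(u_0+\e v,f)-S(u_0,f))$ converge to $D_uS(z)$ uniformly on $B_H(1)$. Their images are relatively compact by~(P1), so $D_uS(z)$ is compact.

Let $y\in H$ be orthogonal to $D_fS(z)\EE$, and let $g$ solve~\eqref{adj} with $g(1)=y$. Differentiating $(w(t),g(t))$, with $w$ given by~\eqref{lin}, we get
\begin{equation}\label{dual}
\bigl(DS(z)(v,\zeta),y\bigr)=(v,g(0))+(\zeta,g)_E.
\end{equation}
The choice $v=0$, $\zeta=\psi_j$ shows that $\chi g$ is orthogonal to every~$\varphi_j$, so that $\chi g=0$. Thus $g$ vanishes on a non-empty open cylinder $I\times\OO$ with $\bar I\subset(0,1)$. By~(P4) and unique continuation (Proposition~\ref{p5.1}), it vanishes on $I\times D$, and then (P3) gives $g(0)=0$. Now \eqref{dual} with $\zeta=0$ shows that $y$ is orthogonal to the range of $D_uS(z)$.
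\end{proof}

\subsection{Finitely many controls}
\begin{lemma}\label{l3.2}
Let $Z$ be a compact subset of $H\times E$ contained in $H\times H^1(D_1)$. There are a finite set $\CC\subset\EE$ and a number $\delta>0$ with the following property: for any $z\in Z$ and $v\in B_H(1)$ one can find $\zeta\in\CC$ such that
\begin{equation}\label{contr}
\|DS(z')(v,\zeta)\|\le\tfrac14\quad\mbox{whenever }\|z'-z\|_{H\times E}\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in Z$. By Lemma~\ref{l3.1}, the set $D_uS(a)B_H(1)$ is covered by finitely many balls of radius~$\frac18$ with centres in $D_fS(a)\EE$. So there is a finite set $\CC_a\subset\EE$ such that each $v\in B_H(1)$ admits $\zeta\in\CC_a$ with $\|DS(a)(v,\zeta)\|\le\frac18$. These pairs $(v,\zeta)$ form a bounded set, and $DS$ is continuous in the operator norm. Hence there is $\delta_a>0$ such that the same pairs satisfy $\|DS(z')(v,\zeta)\|\le\frac14$ for $\|z'-a\|_{H\times E}\le2\delta_a$. Cover~$Z$ by finitely many open balls with centres~$a_i$ and radii~$\delta_{a_i}$, and take $\CC=\bigcup_i\CC_{a_i}$ and $\delta=\min_i\delta_{a_i}$.
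\end{proof}

\section{Proof of Theorem~\ref{t2.1}}
\label{s4}
\subsection{Compact phase space and choice of $N$}
\label{s4.1}
Set $r=\|h\|_{H^1(D_1)}+B$ and $R=1+r/(1-\varkappa)$. Let $\FF$ be the closed ball of radius~$r$ centred at zero in $H^1(D_1,\R^2)$. It is compact in~$E$ and contains $h+\eta_k$ almost surely. Let $X$ be the closure in~$H$ of $S(B_H(R)\times\FF)$. By~(P1), the set~$X$ is compact and contained in $B_H(R)$, so that $S(X\times\FF)\subset X$.

Apply Lemma~\ref{l3.2} to $Z=X\times\FF$, and choose $N\ge1$ so that $\CC$ lies in the span of $\psi_1,\dots,\psi_N$. This number depends only on~$r$ and~$\nu$. From now on we assume~\eqref{nondeg}.

\subsection{Doeblin--Fortet inequality}
\label{s4.2}
We prove~\eqref{DF} for the chain restricted to~$X$. Write
$$
h+\eta_1=f+T\xi,\qquad T\xi=\sum_{j=1}^Nb_j\xi_j\psi_j,\qquad f=h+\sum_{j>N}b_j\xi_{j1}\psi_j,
$$
where $\xi=(\xi_{11},\dots,\xi_{N1})$ is independent of~$f$ and has the density $\rho=\rho_1\otimes\dots\otimes\rho_N$. Note that $\|T\xi\|_E\le B\max_j|\xi_j|$, and that $f+T\xi\in\FF$ for \emph{every} $\xi\in[-1,1]^N$. By~\eqref{nondeg}, each $\zeta\in\CC$ can be written as $Tc$ with $c\in\R^N$. Since $\CC$ is finite, we may assume that $\sum_j|c_j|\le A$ for a fixed constant~$A$. Let $L$ be a Lipschitz constant for the $C^1$ map~$S$ on the compact set~$Z$.

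Divide $[-1,1]^N$ into equal cubes of side~$\ell$, and let $\bar\rho$ be the function equal on each cube to the mean value of~$\rho$ there. Since $\bar\rho\to\rho$ in~$L^1$ as $\ell\to0$, we can fix~$\ell$ so small that
\begin{equation}\label{mesh}
B\ell\le\delta,\qquad L\,\|\rho-\bar\rho\|_{L^1}\le\tfrac14.
\end{equation}

Let $F:X\to\R$ be Lipschitz, and let $u,u'\in X$ be distinct. Write $u'=u+\e v$ with $\e>0$ and $\|v\|=1$. If $\e>\delta/2$, then
\begin{equation}\label{far}
|\PPPP_1F(u')-\PPPP_1F(u)|\le\osc F\le2\delta^{-1}\e\osc F.
\end{equation}
So assume that $\e\le\delta/2$. Freeze~$f$, and set
$$
G(\xi)=F\bigl(S(u,f+T\xi)\bigr),\qquad G'(\xi)=F\bigl(S(u',f+T\xi)\bigr).
$$

\smallskip
{\it Step 1: One cube.}
Let $K$ be one of the cubes, with centre~$\xi_K$ and volume~$|K|$. Let $\zeta=Tc$ be the control that Lemma~\ref{l3.2} assigns to $z=(u,f+T\xi_K)$ and~$v$. Put $K_0=\{\xi\in K:\xi+\e c\in K\}$. For $\xi\in K_0$, the points
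$$
(u,f+T\xi)\quad\mbox{and}\quad\bigl(u',f+T(\xi+\e c)\bigr)
$$
belong to~$Z$, differ by $\e(v,\zeta)$, and lie within distance $\e+B\ell/2\le\delta$ of~$z$. By~\eqref{contr} and the mean value inequality, their images under~$S$ are at most $\e/4$ apart. Therefore
$$
|G'(\xi+\e c)-G(\xi)|\le\tfrac\e4\Lip F\quad\mbox{for }\xi\in K_0.
$$
The set~$K_0$ is a box with sides $(\ell-\e|c_j|)_+$. Hence $K\setminus K_0$ and $K\setminus(K_0+\e c)$ have the same volume, which is at most $\e A\ell^{-1}|K|$. From the identity
$$
\int_K(G'-G)\,d\xi=\int_{K_0}\bigl(G'(\xi+\e c)-G(\xi)\bigr)d\xi+\int_{K\setminus(K_0+\e c)}G'\,d\xi-\int_{K\setminus K_0}G\,d\xi
$$
we conclude that
\begin{equation}\label{cube}
\Bigl|\int_K(G'-G)\,d\xi\Bigr|\le\e\,|K|\,\bigl(\tfrac14\Lip F+A\ell^{-1}\osc F\bigr).
\end{equation}

\smallskip
{\it Step 2: Summation.}
Multiply~\eqref{cube} by the value of~$\bar\rho$ on~$K$, sum over all cubes, and use $\int\bar\rho\,d\xi=1$. Since $|G'-G|\le\e L\Lip F$, it follows from~\eqref{mesh} that replacing $\bar\rho$ by~$\rho$ costs at most $\frac\e4\Lip F$. Thus
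$$
\Bigl|\int(G'-G)\rho\,d\xi\Bigr|\le\e\,\bigl(\tfrac12\Lip F+A\ell^{-1}\osc F\bigr).
$$
The right-hand side does not depend on~$f$, and the expectation in~$f$ of the integral on the left is $\PPPP_1F(u')-\PPPP_1F(u)$. Together with~\eqref{far}, this proves~\eqref{DF} with $C_0=\max\{A\ell^{-1},2\delta^{-1}\}$.

\subsection{Accessibility}
\label{s4.3}
Given $\e>0$, let $\Gamma=\{u\in X:\|u-\hat u\|<\e/2\}$, and let $l$ be the integer that (H2) provides for~$R$ and~$\e/4$. Fix $u_0=u\in X$. The set of $(\eta_1,\dots,\eta_l)\in E^l$ for which $\|u_l-\hat u\|<\e/2$ is open and meets~$\KK^l$, so it has positive probability. As $u_l\in X$ almost surely, we get $P_l(u,\Gamma)>0$. By Fatou's lemma, $P_l(u,\Gamma)$ is lower semicontinuous in~$u$. It therefore has a positive minimum on~$X$.

\subsection{Conclusion}
\label{s4.4}
Since $X$ is compact and $S$ is continuous, the Bogolyubov--Krylov argument gives a stationary measure~$\mu$ supported in~$X$. Let $F:H\to\R$ satisfy $\Lip F\le1$. As $(F,\mu)=(\PPPP_kF,\mu)$, Proposition~\ref{p2.2} implies that
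\begin{equation}\label{onX}
|\PPPP_kF(u)-(F,\mu)|\le C_1e^{-\gamma k}\quad\mbox{for }u\in X,\ k\ge0.
\end{equation}
Decreasing~$\gamma$, we can assume that $e^{-\gamma}\ge\varkappa$.

Now let $u_0=u\in H$ be arbitrary, and let $k_0\ge1$ be the least integer such that $\varkappa^{k_0-1}\|u\|\le1$. Then $e^{\gamma k_0}\le\varkappa^{-2}(1+\|u\|)$. By~(P1), almost surely $\|u_k\|\le\varkappa^k\|u\|+R-1$ for all~$k$. In particular, $u_{k_0-1}\in B_H(R)$ and $u_{k_0}\in X$. For $k\ge k_0$, the Markov property and~\eqref{onX} bound the left-hand side of~\eqref{mix} by $C_1e^{\gamma(k_0-k)}$. For $k<k_0$, it is at most
$$
\E\|u_k\|+R\le e^{-\gamma k}\|u\|+2R\,e^{\gamma(k_0-k)}.
$$
In both cases we obtain~\eqref{mix}.

Finally, let $\mu'$ be any stationary probability measure on~$H$, and let $F$ be bounded and Lipschitz. By~\eqref{mix} and dominated convergence, $(F,\mu')=(\PPPP_kF,\mu')\to(F,\mu)$. Hence $\mu'=\mu$, and the theorem is proved.\qed

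\section{Appendix: unique continuation}
\label{s5}
The result below is not new; see~\cite{FL,Fab,FGIP} for statements of this kind. We use the classical Carleman method \cite[Chapter~VIII]{Hor}, applied to the velocity and the vorticity with a common weight for the Laplace and heat operators (cf.~\cite{IK}). In this section, $\|\cdot\|$ is the $L^2$ norm in~$(t,x)$, while $\nabla$ and~$\Delta$ act in~$x$.

\begin{proposition}\label{p5.1}
Let $I$ be a bounded open interval, let $u\in L^\infty(I,H^2(D))$, and let $g\in L^2(I,H^2(D))$ satisfy~\eqref{adj} in the sense of distributions. If $g=0$ on $I\times\OO$ for a non-empty open set $\OO\subset D$, then $g=0$ on $I\times D$.
\end{proposition}

\begin{proof}
{\it Step 1: Carleman estimates.}
Fix $\Lambda>0$, $\sigma\in\{0,\nu^{-1}\}$, and a bounded open set $\Omega\subset\R\times\R^2$ whose closure avoids $\{x=0\}$. Put $\Phi=|x|^{-2}-\Lambda t^2$ and $m=8|x|^{-4}$. For $w\in C_0^\infty(\Omega)$ and a large parameter~$s$, let $y=e^{s\Phi}w$ and $M=\|e^{s\Phi}(\sigma\p_t+\Delta)w\|$. Constants below do not depend on~$s$. We have
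$$
e^{s\Phi}(\sigma\p_t+\Delta)w=L_1y+L_2y+s(m-\sigma\p_t\Phi)y,
$$
where
$$
L_1y=\Delta y+s^2|\nabla\Phi|^2y,\qquad L_2y=\sigma\p_ty-2s\nabla\Phi\cdot\nabla y-s(\Delta\Phi+m)y.
$$
Since $\nabla\Phi$ does not depend on~$t$, we have $(L_1y,\p_ty)=0$. Denoting by~$\Phi''$ the Hessian in~$x$ and integrating by parts, we find
\begin{align*}
(L_1y,L_2y)&=s\int(2\Phi''+m)\nabla y\cdot\nabla y+s^3\int y^2\,(2\Phi''-m)\nabla\Phi\cdot\nabla\Phi\\
&\qquad-\frac s2\int y^2\,\Delta(\Delta\Phi+m).
\end{align*}
The eigenvalues of~$\Phi''$ are $6|x|^{-4}$ in the radial direction and $-2|x|^{-4}$ in the tangential one, and $\nabla\Phi$ is radial and non-zero. So the first two integrands are at least $4|x|^{-4}|\nabla y|^2$ and $4|x|^{-4}|\nabla\Phi|^2y^2$. On the other hand,
$$
2(L_1y,L_2y)\le\|L_1y+L_2y\|^2\le2M^2+Cs^2\|y\|^2.
$$
For large~$s$ it follows that
\begin{equation}\label{carl}
s\|\nabla y\|^2+s^3\|y\|^2\le CM^2.
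\end{equation}
Hence $Y=e^{s\Phi}\nabla w=\nabla y-sy\nabla\Phi$ satisfies $\|Y\|\le Cs^{-1/2}M$. For $\sigma=\nu^{-1}$, this reads
\begin{equation}\label{heat}
s^{1/2}\|e^{s\Phi}\nabla w\|\le C\|e^{s\Phi}(\nu^{-1}\p_t+\Delta)w\|.
\end{equation}
For $\sigma=0$, inequality~\eqref{carl} also gives
$$
\|\nabla^2y\|=\|\Delta y\|\le M+C(s\|\nabla y\|+s^2\|y\|)\le Cs^{1/2}M,
$$
and so $\|\nabla Y\|\le Cs^{1/2}M$. By Ladyzhenskaya's inequality, $\|Y\|_{L^2_tL^4_x}^2\le C\|Y\|\,\|\nabla Y\|\le CM^2$. Thus
\begin{equation}\label{lapl}
\|e^{s\Phi}w\|+\|e^{s\Phi}\nabla w\|_{L^2_tL^4_x}\le C\|e^{s\Phi}\Delta w\|.
\end{equation}
By mollification, \eqref{heat} and~\eqref{lapl} hold for every $w\in L^2_tH^1_x$ with compact support in~$\Omega$ for which the corresponding right-hand side is finite.

\smallskip
{\it Step 2: Propagation of zeros.}
Let $\omega=\curl g$. The relation $\diver g=0$ and the curl of~\eqref{adj} give
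\begin{equation}\label{vort}
|\Delta g|=|\nabla\omega|,\qquad|(\nu^{-1}\p_t+\Delta)\omega|\le C\bigl(|u|\,|\nabla\omega|+|\nabla u|\,|\nabla g|\bigr).
\end{equation}
By the Sobolev embedding, $u\in L^\infty$, $\nabla u\in L^\infty_tL^4_x$, and $\nabla g\in L^2_tL^4_x$. In particular, all terms in~\eqref{vort} belong to~$L^2$.

Since $D$ is connected, it suffices to prove the following claim. If $g$ vanishes on $I\times\{|x-x_0|<r_0\}$, and the closed disc of radius $r_1>r_0$ about~$x_0$ lies in~$D$, then for each $t_0\in I$ the function~$g$ vanishes near $\{t_0\}\times\{|x-x_0|<r_1\}$.

After a translation, $(t_0,x_0)=(0,0)$. Take $\Lambda$ so large that the compact set $\Sigma=\{|x|\ge r_0,\ \Phi\ge r_1^{-2}\}$ lies in $I\times D$, and let $\Omega$ be a small neighbourhood of~$\Sigma$. Fix $c>r_1^{-2}$ and a function $\theta\in C^\infty(\R)$ equal to~$0$ on $(-\infty,r_1^{-2}]$ and to~$1$ on $[c,\infty)$. The functions $\tilde g=\theta(\Phi)g$ and $\tilde\omega=\theta(\Phi)\omega$, extended by zero outside $I\times D$, are supported in~$\Sigma$. Moreover, $\Delta\tilde g$ and $(\nu^{-1}\p_t+\Delta)\tilde\omega$ belong to~$L^2$.

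On the set $\{\Phi>c\}$ the pair $(\tilde g,\tilde\omega)$ satisfies~\eqref{vort}, and outside it $e^{s\Phi}\le e^{sc}$. Put $W=\|e^{s\Phi}\nabla\tilde\omega\|$. Applying~\eqref{lapl} to~$\tilde g$ and~\eqref{heat} to~$\tilde\omega$, we obtain
\begin{gather*}
\|e^{s\Phi}\tilde g\|+\|e^{s\Phi}\nabla\tilde g\|_{L^2_tL^4_x}\le C(W+e^{sc}),\\
s^{1/2}W\le C\bigl(W+\|e^{s\Phi}\nabla\tilde g\|_{L^2_tL^4_x}+e^{sc}\bigr).
\end{gather*}
For large~$s$ these inequalities imply $W\le Ce^{sc}$, and then $\|e^{s(\Phi-c)}\tilde g\|\le C$. Letting $s\to\infty$, we see that $g=0$ where $\Phi>c$. As $c>r_1^{-2}$ is arbitrary, the claim follows.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{CXZZ}
Y.~Chen, S.~Xiang, Z.~Zhang, and J.-C.~Zhao, \emph{Exponential mixing for Korteweg--de Vries equation with localized noise}, arXiv:2608.01863 (2026).

\bibitem{DF}
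W.~Doeblin and R.~Fortet, \emph{Sur des cha\^{\i}nes \`a liaisons compl\`etes}, Bull. Soc. Math. France \textbf{65} (1937), 132--148.

\bibitem{Fab}
C.~Fabre, \emph{Uniqueness results for Stokes equations and their consequences in linear and nonlinear control problems}, ESAIM Control Optim. Calc. Var. \textbf{1} (1996), 267--302.

\bibitem{FL}
C.~Fabre and G.~Lebeau, \emph{Prolongement unique des solutions de l'\'equation de Stokes}, Comm. Partial Differential Equations \textbf{21} (1996), 573--596.

\bibitem{FGIP}
E.~Fern\'andez-Cara, S.~Guerrero, O.~Yu.~Imanuvilov, and J.-P.~Puel, \emph{Local exact controllability of the Navier--Stokes system}, J. Math. Pures Appl. \textbf{83} (2004), 1501--1542.

\bibitem{HM06}
M.~Hairer and J.~C.~Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

\bibitem{HM08}
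M.~Hairer and J.~C.~Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations}, Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem{Hor}
L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, Berlin, 1963.

\bibitem{IK}
M.~Ignatova and I.~Kukavica, \emph{Strong unique continuation for the Navier--Stokes equation with non-analytic forcing}, J. Dynam. Differential Equations \textbf{25} (2013), 1--15.

\bibitem{KNS}
S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

\bibitem{KZ}
S.~Kuksin and H.~Zhang, \emph{Exponential mixing for dissipative PDEs with bounded non-degenerate noise}, Stochastic Process. Appl. \textbf{130} (2020), 4721--4745.

\bibitem{LLL}
Z.~Lian, R.~Liu, and K.~Lu, \emph{Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075 (2026).

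\bibitem{LL}
R.~Liu and K.~Lu, \emph{Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise}, arXiv:2608.28459 (2026).

\bibitem{LWXZZ}
Z.~Liu, D.~Wei, S.~Xiang, Z.~Zhang, and J.-C.~Zhao, \emph{Exponential mixing for random nonlinear wave equations: weak dissipation and localized control}, arXiv:2407.15058 (2024).

\bibitem{Shi15}
A.~Shirikyan, \emph{Control and mixing for 2D Navier--Stokes equations with space-time localised noise}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 253--280. Theorem numbers refer to the 2011 preprint, arXiv:1110.0596.

\bibitem{Shi21}
A.~Shirikyan, \emph{Controllability implies mixing II. Convergence in the dual-Lipschitz metric}, J. Eur. Math. Soc. \textbf{23} (2021), 1381--1422.

\bibitem{Te}
R.~Temam, \emph{Navier--Stokes Equations}, North-Holland, Amsterdam, 1979.

\bibitem{VF}
M.~I.~Vishik and A.~V.~Fursikov, \emph{Mathematical Problems of Statistical Hydromechanics}, Kluwer, Dordrecht, 1988.

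\end{thebibliography}
\end{document}
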